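# Surface subgroups of right-angled Artin groups on eight vertices: a short proof without a computer

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

A *surface group* is the fundamental group of a closed surface of negative Euler characteristic. Let $A(K)$ be the right-angled Artin group of a finite graph $K$. We work with the **complement graph** $\Gamma$ of $K$, with vertex set $V$, and write $G(\Gamma)=A(K)$. Thus two distinct generators commute when they are *not* adjacent in $\Gamma$.

The *house* has vertices $x,y,z,m,n$ and edges $xy,yz,zx,xm,mn,ny$. The following graphs are called *forbidden*.

* The complements of cycles of length at least 5, the 6-cycle, and the 6-path (the path with six vertices).
* **Type I.** The house, a new edge $ab$, one of the edges $ma,mb$, and one of $na,nb$.
* **Type II.** The house, a new path $abc$, and the edges $ma,mb,nb,nc$.
* **Type III.** Two triangles $xyz$ and $pab$, two more vertices $m,q$, the edges $py,mp,mq,qy,mx,qa$, one of $ma,mb$, and one of $qx,qz$.

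These are exactly the complements of the long holes and of the eight graphs of Crisp, Sageev and Sapir [CSS]:

| $\Gamma$ | $K$ | Labels in [CSS] |
|---|---|---|
| 6-cycle; 6-path | $P_1(6)$; $P_2(6)$ | |
| I with $ma,nb$; with $mb,nb$ | $P_1(7)$; $P_2(7)$ | $(x,y,z,m,n,a,b)=(1,5,3,4,2,6,7)$ |
| II | $P_1(8)$ | $(x,y,z,m,n,a,b,c)=(1,5,3,4,2,0,7,6)$ |
| III with $ma,qx$; with $mb,qz$; with $ma,qz$ | $P_2(8)$; $P_3(8)$; $P_4(8)$ | $(x,y,z,p,a,b,m,q)=(1,2,7,3,0,6,4,5)$ |

The other choices give isomorphic graphs, through $(a\,b)$ in type I and $(x\,a)(y\,p)(z\,b)(m\,q)$ in type III.

**Theorem** (Crisp–Sageev–Sapir).

**(a)** *If $\Gamma$ has a forbidden induced subgraph, then $G(\Gamma)$ contains a surface group.*

**(b)** *If $|V|\le 8$, the converse holds.*

### Previous work

Servatius, Droms and Servatius [SDS] proved that $A(K)$ contains a surface group when $K$ is a cycle of length at least 5. Kim [K1] proved the same for complements of such cycles, and Bell [B] shortened that proof. Kim [K2] introduced embeddings of bounded surfaces whose boundary curves lie in clique subgroups, and used them to handle separating cliques.

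The only proof of the whole theorem that I know is that of [CSS]; I have not been able to search the literature. It proves (a) by drawing dissection diagrams and checking a lexicographic criterion for each. It proves (b) by a computer elimination of the 12,346 graphs on eight vertices, using twelve reduction rules.

### What is new

* Part (b) is proved by hand. Passing to graph products lets us eliminate modules and clique curves in the same induction. Three conditions on separating sets then force a forbidden graph. The result, Proposition 7, is stronger than (b).
* All the surfaces needed beyond [SDS] are assembled from two explicit subgroups of $F_2\times F_2$.

The theorem above is the classification stated in the abstract and final section of [CSS]. Their introduction adds that their reduction moves dispose of all the remaining graphs. That clause describes their procedure, which I replace and do not re-verify.

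The outside inputs are basic surface topology and Bass–Serre theory, the result of [SDS] above, and Dirac's theorem [D]: a non-complete graph with no induced cycle of length at least 4 has a separating clique, possibly empty. No lemma of [CSS] is assumed. I borrow the boundary condition from [K2]. From [CSS] I borrow the ideas of doubling surfaces and of finding crossing curves whose images commute.

## 2. Notation

Graph terminology refers to $\Gamma$ unless stated otherwise. We write $u\sim v$ for adjacency and identify vertex sets with induced subgraphs. Let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put $N[v]=N(v)\cup\{v\}$ and $v^\perp=V\setminus N[v]$.

Two disjoint sets are *complete* to each other if all edges between them are present. A set is *co-connected* if it is connected in $K$, and its *co-components* are its components in $K$.

A *cut* is a set $L$ such that $V\setminus L$ is partitioned into two nonempty *sides* $U_1,U_2$ that are complete to each other. Equivalently, $L$ separates $K$. If $v$ has a neighbour, then $v^\perp$ is a cut with sides $\{v\}$ and $N(v)$.

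Given groups $G_v$ for $v\in V$, their *graph product* $G$ is their free product modulo the relations $[G_u,G_v]=1$ for distinct nonadjacent $u,v$. Taking every $G_v=\mathbb Z$ gives $G(\Gamma)$. Killing the vertex groups outside $X$ defines a retraction $\rho_X$ onto $G_X=\langle G_v:v\in X\rangle$. Hence $G_X$ is the graph product over $X$, and $G_X\cap G_Y=G_{X\cap Y}$. A cut gives a splitting
$$G=G_{L\cup U_1}*_{G_L}G_{L\cup U_2},$$
whose Bass–Serre tree we call the *tree of the cut*.

From now on, surfaces are compact and connected, with $\chi<0$. Their fundamental groups are torsion-free, and two commuting nontrivial elements have a common nontrivial power. The stabilizers of two distinct boundary lines in the universal cover never lie in one cyclic group.

## 3. Proof of (a)

A *surface in a group $G$* is a surface $\Sigma$ with an embedding $\pi_1\Sigma\le G$. Let $c\in C\le G$. A boundary component has *label $(C,c)$* if, after conjugating the embedding, its suitably oriented loop is $c$ and $\pi_1\Sigma\cap C$ is cyclic.

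**Lemma 1 (gluing).** *Let $G=G_1*_CG_2$. Form a connected surface $S$ from finitely many surfaces in $G_1$ and in $G_2$ by gluing pairs of boundary components. Suppose each pair has one member on each side, with a common label $(C,c)$, where $c$ may depend on the pair. Then $S$ is a surface in $G$. An unglued boundary component with label $(C',c')$ in $G_i$ keeps that label in $G$.*

*Proof.* Realize $G$ by a graph of aspherical spaces $Y_1\cup(Y_C\times[0,1])\cup Y_2$. Map each piece to its $Y_i$. Homotope each boundary component to be glued onto its loop $c$, using the conjugation that defines its label. At each gluing insert an annulus mapped to $c\times[0,1]$.

This gives $\phi:\pi_1S\to G$ and an equivariant map $f$ from the tree dual to the gluing curves to the Bass–Serre tree, taking edges to edges. Suppose two edges at a vertex had the same image. Then two distinct boundary-line stabilizers of a piece would lie in the cyclic intersection given by a label, which is impossible.

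So $f$ is locally injective, hence injective. The preimage under $\phi$ of the stabilizer of a vertex $f(v)$ is therefore exactly the stabilizer of $v$. This is the group of a piece, on which $\phi$ is injective. Both assertions follow. ∎

For a vertex $v$, the group $G(\Gamma)$ is an HNN extension of $G_{V-v}$ with stable letter $v$. By Britton's lemma,
$$G_{V-v}*_{G_{v^\perp}}vG_{V-v}v^{-1}\ \le\ G(\Gamma).\tag{D}$$

Write $[a,b]=aba^{-1}b^{-1}$, and let $F(\cdot)$ denote a free group.

**Lemma 2 (caps).** *Let $\Lambda$ have vertices $a,b,m,y,z$ and edges $ab$, $yz$ and exactly one of $ma,mb$. Put $C=\langle a,b,z\rangle$. For each of the four elements $c=[a,b]^{\pm1}z^{\pm1}$, there is a surface in $G(\Lambda)$ with exactly two boundary components, both labelled $(C,c)$.*

We call such a surface a *cap*.

*Proof.* By symmetry assume $m\sim a$. Inverting $c$ if necessary, assume $c=[a,b]z^\epsilon$. Map the group of a pair of pants to $G_0=F(a,b)\times F(y,z)$ by sending its boundary loops to
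$$g=(aba^{-1},\,y),\qquad h=(b^{-1},\,y^{-1}z^\epsilon),\qquad gh=c.$$
Both coordinate maps are injective, since two noncommuting elements of a free group freely generate a subgroup. So the image has cyclic intersection with every conjugate of $E=\langle b\rangle\times F(y,z)$ and of $C=F(a,b)\times\langle z\rangle$.

Both $g$ and $h$ are conjugate into $E$. Glue two copies of the pair of pants along these two boundary components. Lemma 1 and (D) give a surface in $G_0*_EmG_0m^{-1}\le G(\Lambda)$. Its boundary labels are $(C,c)$ and the conjugate of $(C,c)$ by $m$, as required. ∎

**Type I.** The set $\{a,b,z\}$ is a cut with sides $\{m,y\}$ and $\{n,x\}$. Both factors of its splitting have the form in Lemma 2. Take a cap for $[a,b]z$ in each and glue them. Lemma 1 gives a closed surface in $G(\Gamma)$.

**Type III.** Let $Q=\{a,b,x,z\}$, so that $G_Q=F(a,b)\times F(x,z)$. Put $b_i=a^iba^{-i}$ and $z_i=x^izx^{-i}$. The elements
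$$c_1=(b_2b_1^{-1},z_0),\quad c_2=(b_1b_0^{-1},z_2^{-1}),\quad c_3=(b_0,z_2z_1^{-1}),\quad c_4=(b_2^{-1},z_1z_0^{-1})$$
satisfy $c_1c_2c_3c_4=1$. They therefore define a homomorphism from the group of a four-holed sphere, which is free of rank 3. The coordinate images $\langle b_0,b_1,b_2\rangle$ and $\langle z_0,z_1,z_2\rangle$ are also free of rank 3, so both coordinate maps are injective.

As in Lemma 2, it follows that $c_1,c_2$ have labels $(\langle a,b,z\rangle,[a,b]z^{\pm1})$ and $c_3,c_4$ have labels $(\langle x,z,b\rangle,[x,z]b^{\pm1})$. Now
$$G_{Q\cup\{m,y\}}=G_Q*_{\langle a,b,z\rangle}G_{\{a,b,m,y,z\}},\qquad G(\Gamma)=G_{Q\cup\{m,y\}}*_{\langle x,z,b\rangle}G_{\{x,z,q,p,b\}},$$
and both right-hand factors have the form in Lemma 2.

Take two copies of the four-holed sphere. Join the two copies of $c_i$ by a cap, first for $i=1,2$ in the first splitting, and then for $i=3,4$ in the second. Lemma 1 gives a closed surface in $G(\Gamma)$.

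**The other graphs.** Complements of long cycles are covered by [SDS]. This includes the 5-cycle, which is self-complementary.

The subgroup in (D) is $G(\Gamma_v)$, where $\Gamma_v$ consists of two copies of $\Gamma-v$ identified along $v^\perp$, with the two copies of $N(v)$ complete to each other. Use primes for the second copy.

* For the 6-cycle $1,\dots,6$, the vertices $1,2,4',5,6$ induce a 5-cycle in $\Gamma_3$.
* For the 6-path $1,\dots,6$, the graph $\Gamma_3$ has type I, with $(x,y,z,m,n,a,b)=(2,2',1,4',4,5,6)$.
* For type II, the house $x,y,z,m,n'$ and the edge $a'c$ induce a graph of type I in $\Gamma_b$.

The first two embeddings are due to Kim (see [K1] and [CSS]). Since induced subgraphs give subgroups, (a) is proved. ∎

## 4. Finding a forbidden graph

A vertex outside $X$ is *mixed* on $X$ if it has both a neighbour and a non-neighbour in $X$. If $X$ is connected, such a vertex is mixed on some edge of $X$. A *proper module* is a set $X$ with $1<|X|<|V|$ on which no vertex is mixed. A vertex $u$ *dominates* $v$ if $N(v)\subseteq N[u]$.

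The next lemma is due to Hayward [H]. We include a proof.

**Lemma 3.** *Suppose neither $\Gamma$ nor $K$ has an induced cycle of length at least 5. Let $A,B$ be disjoint connected sets with no edge between them, and let $M\subseteq N(A)\cap N(B)$ be co-connected. Then each of $A,B$ has a vertex complete to $M$.*

*Proof.* If $x,y\in M$ are nonadjacent, every induced $x$–$y$ path through $A$ has length 2, since it closes up through $B$ to an induced cycle. The same holds with $A,B$ exchanged. This settles $|M|\le2$.

Let $|M|\ge3$, and suppose no vertex of $A$ is complete to $M$. By induction, whenever $M-x$ is co-connected there is $a_x\in A$ whose only non-neighbour in $M$ is $x$.

If $M$ has no edges, take distinct $x,y,z\in M$. By the first paragraph $a_x,a_y,a_z$ are pairwise nonadjacent. These six vertices induce a 6-cycle, a contradiction.

Otherwise, choose $x,y$ at maximal distance in $K[M]$, and a shortest path $Q$ between them there. Then $Q$ has at least three vertices, and $M-x$ and $M-y$ are co-connected. By induction some $b\in B$ is complete to $M-y$. We obtain an induced cycle of length at least 5 in $K$: it is $a_xQa_y$ if $a_x\not\sim a_y$, it is $a_xQb$ if $b\not\sim y$, and it is $a_xQa_yb$ otherwise. ∎

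**Proposition 4.** *Let $\Gamma$ be connected, with $2\le|V|\le8$ and no proper module. Suppose that:*

* **(C1)** *every cut contains an edge;*
* **(C2)** *every cut has at least three vertices;*
* **(C3)** *there is no cut $\{u,v,w\}$ in which $u$ dominates both $v$ and $w$, and either $v\not\sim w$ or $v$ dominates $w$.*

*Then $\Gamma$ has a forbidden induced subgraph.*

*Proof.* Suppose not. Cycles of length at least 7 contain induced 6-paths, so Lemma 3 applies.

A *separation* $(A,M,B)$ consists of disjoint connected sets $A,B$, each with at least two vertices and with no edge between them, such that $N(A)=N(B)=M$. Then $A$ and $B$ are components of $\Gamma-M$. Neither is a module, so on each of them some vertex of $M$ is mixed.

Separations exist. Indeed, by (C1) and Dirac's theorem, $K$ has an induced 4-cycle. So $\Gamma$ has two disjoint edges with no edge between them. Enlarge these to a maximal pair of disjoint connected sets $A,B$ with no edge between them. Maximality gives $N(A)=N(B)$.

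**Step 1. There is a separation in which $M$ is not co-connected.**

Take a separation with $|M|$ least, and suppose $M$ is co-connected. By Lemma 3, the set $D$ of vertices complete to $M$ is nonempty. So $V\setminus(M\cup D)$ is a cut, and by (C1) it has a component $W$ with $|W|\ge2$. By symmetry, assume $W$ lies in a component of $\Gamma-M$ other than $A$. Write $N(W)=M_1\cup D_1$, with $M_1\subseteq M$ and $D_1\subseteq D$.

No vertex of $W$ is complete to $M$. So Lemma 3, applied to $W$ and $A$, shows that there is $m_0\in M\setminus M_1$. The connected set $A\cup\{m_0\}$ avoids $W\cup N(W)$, and every vertex of $N(W)$ has a neighbour in it. Let $A'$ be the component of $\Gamma-N(W)$ containing it. Then $(W,N(W),A')$ is a separation.

By minimality of $|M|$, we have $D_1\neq\emptyset$. Suppose $M_1=\emptyset$. Choose $d\in D_1$ mixed on an edge of $W$, and $m\in M$ mixed on an edge of $A$. These two edges, together with $m,d$, induce a 6-path. So $M_1\ne\emptyset$ too. Since $M_1$ is complete to $D_1$, the new separation is as required.

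Fix a separation with $M$ not co-connected, so $|M|\ge2$. Put $R=V\setminus(A\cup M\cup B)$.

**Step 2. We have $|M|+|R|\le3$.**

Otherwise $|A|=|B|=2$. Let $M'$ be any co-component of $M$. The vertices outside $M'$ that are not complete to $M'$ form a cut. This cut misses $M$, and by Lemma 3 it has at most one vertex in each of $A,B$. By (C1) it contains an edge of $R$.

Hence $|R|=|M|=2$, and $M'$ is a single vertex with no neighbour in $R$. This holds for both vertices of $M$, contradicting connectedness.

**Step 3. The case $|M|=2$.**

Here $M=\{m,n\}$ is an edge and $|R|\le1$. We use the following observation, also with $m,n$ or $A,B$ exchanged.

> (†) Suppose $m$ is mixed on $A$, and $W\subseteq B$ is a component of $m^\perp$ with $|W|\ge2$. Then $N(W)\cap B$ is nonempty and complete to $W\cup\{m\}$, and $n$ is mixed on $W$.

Indeed, $N(W)\cap B\neq\emptyset$ because $B$ is connected and contains a neighbour of $m$. Each $x\in N(W)\cap B$ is adjacent to $m$, as $W$ is a component of $m^\perp$. If $x$ were mixed on $W$, then an edge of $A$, the vertices $m,x$, and an edge of $W$ would induce a 6-path. So only $n$ can be mixed on $W$, and it must be, since $W$ is not a module.

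*Case 3a: a vertex of $M$ is complete to $A$ or to $B$.* Say $n$ is complete to $A$. Then $m$ is mixed on $A$. By (C2), the set $n^\perp\subsetneq B\cup R$ has at least three vertices. Therefore $|B\cup R|=4$, $|A|=2$, and $n$ has exactly one neighbour $y$ in $B\cup R$. Write $A=\{a,b\}$ with $m\sim a$ and $m\not\sim b$.

By (C1), $m^\perp$ has a component $W$ with $|W|\ge2$, necessarily in $B$. By (†), $y\in W$, and some $x\in B$ is complete to $W\cup\{m\}$. Choose $z\in W$ adjacent to $y$, and let $r$ be the fourth vertex of $B\cup R$.

* If $r\sim x$, then $x^\perp=\{n,a,b\}$ and $N[b]\subseteq N[a]\subseteq N[n]$. This contradicts (C3).
* If $r\not\sim x$, then $W=\{y,z\}$. If $r$ has a neighbour in $W$, then (†) gives $N(r)=\{m,y,z\}=N(x)$, so $\{r,x\}$ is a proper module. Otherwise $N(r)=\{m\}$. Then $n^\perp=\{x,z,r\}$, and $x$ dominates the nonadjacent vertices $z,r$. This contradicts (C3).

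In the two remaining cases, both $m$ and $n$ are mixed on both $A$ and $B$.

*Case 3b: a triangle $xyz$ in $A$ or $B$ induces the house together with $m,n$.* Say the triangle lies in $B$, so that $|A|\le3$. If $m,n$ are mixed on a common edge of $A$, we have type I.

Otherwise $|A|=3$. Moreover $A$ is not a triangle, since a vertex mixed on a triangle is mixed on two of its edges. So $A$ is a path $abc$, and we may assume that $m$ is mixed only on $bc$ and $n$ only on $ab$. Thus $N(m)\cap A$ is $\{a,b\}$ or $\{c\}$. The latter gives the induced 6-path $a,b,c,m,x,z$. So $N(m)\cap A=\{a,b\}$, and likewise $N(n)\cap A=\{b,c\}$. This is type II.

*Case 3c: there is no such triangle.* Take a component $W$ of $m^\perp$ with $|W|\ge2$. It lies in $A$ or $B$. By (†) it has an edge $yz$ with $n\sim y$ and $n\not\sim z$. Also by (†), the set $N(W)\setminus M$ is nonempty, and each of its vertices $x$ is adjacent to $m,y,z$. Each such $x$ is adjacent to $n$ too, since otherwise we would be in Case 3b.

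We obtain a triangle $xyz$ whose vertices have neighbourhoods $\{m,n\},\{n\},\emptyset$ in $M$. Symmetrically, there is a triangle $x'y'z'$ with neighbourhoods $\{m,n\},\{m\},\emptyset$ in $M$.

Since $y'\sim m$ and $y'\not\sim n$, the vertex $y'$ lies in neither $W$ nor $N(W)$. Hence $z'\ne z$, and $x,y,z,y',z'$ are distinct. As $|A|,|B|\le4$, one triangle lies in $A$ and the other in $B$. Together with $M$ they exhaust $V$. Now $(x')^\perp=\{x,y,z\}$ and $N[z]\subseteq N[y]\subseteq N[x]$, contradicting (C3).

**Step 4. The case $|M|=3$.**

Step 2 excluded $|A|=|B|=2$, so we may assume $|A|=2$, $|B|=3$ and $R=\emptyset$. By (C2), every vertex has degree at most 4.

Since $M$ is not co-connected, we can write $M=\{m,p,q\}$ with $m\sim p,q$. Then $m$ has exactly one neighbour in $A$ and exactly one neighbour $x$ in $B$. By (C1) for $m^\perp$, the other two vertices of $B$ are adjacent. Both are adjacent to $x$, since otherwise $A\cup\{m\}\cup B$ is a 6-path. So $B$ is a triangle. By the degree bound, $x$ is not complete to $M$.

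Suppose $p\sim q$. Then $p,q$ also have exactly one neighbour in each of $A,B$. One of them is not adjacent to $x$, and deleting the other leaves type I.

So $p\not\sim q$. By Lemma 3 they have common neighbours $a\in A$ and $y\in B$, and $y\neq x$. Write $A=\{a,b\}$ and $B=\{x,y,z\}$. Besides $m,a,y$, each of $p,q$ has at most one further neighbour, which lies in $\{b,x,z\}$.

* If one of them has no further neighbour, deleting the other leaves type I.
* If the further neighbours coincide, then $p,q$ have four common neighbours. The two remaining vertices form a cut, contradicting (C2).
* If the further neighbours are $x$ and $z$, then $\{a,p,q,x,z\}$ induces a 5-cycle.
* Otherwise, up to exchanging $p$ and $q$, we have $p\sim b$, and $q$ is adjacent to $x$ or $z$. This is type III.

Every case gives a contradiction. ∎

## 5. Proof of (b)

Suppose a finitely generated group acts on a tree without inversions and with no fixed vertex. It then has a unique minimal invariant subtree, the union of the axes of its hyperbolic elements. An elliptic element fixes a vertex in every invariant subtree.

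Call a simple closed curve *essential* if it is neither null-homotopic nor parallel to the boundary. The next lemma is the standard transversality argument.

**Lemma 5.** *Let $S$ be an orientable surface. Let $\pi_1S$ act on a tree $T$ without inversions, with elliptic boundary elements and no fixed vertex. Then each edge of the minimal subtree is fixed by an element representing an essential simple closed curve.*

*Proof.* Choose an equivariant map $\widetilde S\to T$ that sends each boundary line to a vertex and is transverse to the midpoints of edges. The preimage of the midpoints descends to finitely many disjoint simple closed curves in $S$.

Delete from $S$ the discs and collars cut off by the inessential ones, slightly enlarged. The preimage in $\widetilde S$ of what remains is connected and invariant, so its image contains the minimal subtree. The midpoint of each edge of that subtree is therefore the image of a lift of an essential curve. The stabilizer of this lift fixes the edge. ∎

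**Definition 6.** An element of a graph product is *small* if it is conjugate into $G_I$ for some set $I$ containing no edge.

Retractions $\rho_X$ preserve smallness. Small elements are elliptic in the tree of every cut, because $I$ cannot meet both sides.

**Proposition 7.** *Let $\Gamma$ have no forbidden induced subgraph, and let $G$ be a graph product over $\Gamma$ with*
$$|V|+\#\{v:G_v\text{ is nonabelian}\}\le8.\tag{W}$$
*Let $H=\pi_1S\le G$, where $S$ is an orientable surface whose boundary elements, if any, are small. Then some $\rho_v$ is injective on $H$.*

Part (b) follows by taking every $G_v=\mathbb Z$: each surface group contains an orientable one, and that group does not embed in $\mathbb Z$.

*Proof.* Choose a counterexample with $|V|$ least and, subject to this, with the fewest curves in a pants decomposition of $S$. Clearly $|V|\ge2$. We show that $\Gamma$ satisfies the hypotheses of Proposition 4, which is a contradiction. We may replace $H$ by a conjugate at any time.

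**(1) No $\rho_X$ with $X\ne V$ is injective on $H$, and $\Gamma$ is connected.**

If $\rho_X$ were injective, $\rho_X(H)\le G_X$ would be a smaller counterexample. In particular, $H$ fixes no vertex in the tree of any cut.

If $\Gamma$ were disconnected, we would have $G=G_X\times G_{V\setminus X}$ with neither projection injective on $H$. Then $H$ would meet both factors nontrivially, and so contain $\mathbb Z^2$.

**(2) $\Gamma$ has no proper module.**

Suppose $Y$ is one. Collapsing $Y$ to one of its vertices expresses $G$ as a graph product over a proper induced subgraph, with $G_Y$ as one vertex group. Condition (W) persists, because $Y$ contributed at least 2 and now contributes at most 2. Small elements remain small. By minimality, $\rho_Y$ or some $\rho_v$ is injective on $H$, contradicting (1).

**(3) $H$ meets every conjugate of every $G_v$ trivially.**

Let $T_v$ be the tree of the splitting
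$$G=(G_v\times G_{v^\perp})*_{G_{v^\perp}}G_{V-v}.$$
An element outside $\ker\rho_v$ fixes no edge of $T_v$, so it fixes at most one vertex. The stabilizer of such a vertex is conjugate to $G_v\times G_{v^\perp}$.

Suppose $1\ne g\in H\cap G_v$. Its unique fixed vertex lies in the minimal subtree of $H$. All edges at this vertex have stabilizer $G_{v^\perp}$. Lemma 5 gives $H\cap G_{v^\perp}\ne1$, so $H$ contains $\mathbb Z^2$, a contradiction.

**(4) No essential simple closed curve is small.**

Suppose $\gamma$ is one. Cutting along $\gamma$ gives one or two pieces, each with small boundary and a smaller pants decomposition. Say that $v$ *detects* a piece $\Sigma$ if $\rho_v$ is injective on $\pi_1\Sigma$.

By minimality, each piece $\Sigma$ is detected by some $v$. Then $\pi_1\Sigma$ acts on $T_v$ with trivial edge stabilizers. By Lemma 5 it fixes a vertex, so it is conjugate into $G_v\times G_{v^\perp}$. By (3), $\rho_{v^\perp}$ is injective on $\pi_1\Sigma$. By minimality again, some vertex of $v^\perp$ detects $\Sigma$. So each piece is detected by at least two vertices.

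If $v$ detects a piece, then $G_v$ is nonabelian and $\rho_v(\gamma)\ne1$. Since $\gamma$ is small, the detecting vertices are pairwise nonadjacent, and so they do not exhaust $V$. By (W) there are at most three of them. Hence a single vertex $v$ detects every piece.

The stabilizer of each lifted piece in $\widetilde S$ now fixes a unique vertex of $T_v$. Adjacent lifted pieces give the same vertex, because their stabilizers share a conjugate of $\gamma$, which fixes at most one vertex. So all lifted pieces give the same vertex, and $H$ fixes it. This contradicts (1).

For the next step, say that a cut $L'$ *splits* a set $X$ if $X$ meets both of its sides and no vertex of $L'$ has a neighbour in $X$.

**(5) Every cut $L$ contains an edge. If $|L|\le3$, some subset of $L$ contains an edge and is split by no cut.**

By (1), (4) and Lemma 5, a conjugate of $H$ contains a non-small element of $G_L$. Choose a minimal $X\subseteq L$ such that a conjugate of $H$ contains a non-small element $g\in G_X$, and replace $H$ by that conjugate. Since $g$ is not small, $X$ contains an edge.

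Suppose $|L|\le3$ and a cut $L'$, with sides $U_1,U_2$, splits $X$. Let $e$ be the base edge in the tree of $L'$. The group $G_X$ is generated by elements fixing an endpoint of $e$, so the $G_X$-translates of $e$ form a subtree.

If $g$ were elliptic, it would fix a vertex of this subtree. It would then be conjugate into some $G_{X\cap(L'\cup U_i)}$, contradicting the minimality of $X$. So $g$ is hyperbolic, with axis in this subtree. After conjugating by an element of $G_X$, we may assume that the axis contains $e$.

Lemma 5 now gives $1\ne h\in H\cap G_{L'}$. No edge joins $X$ to $L'$, so
$$G_{X\cup L'}=G_{X\setminus L'}\times G_{X\cap L'}\times G_{L'\setminus X}.$$
Thus $[g,h]\in G_{X\cap L'}$. Since $|X|\le3$ and $X$ meets both sides, $|X\cap L'|\le1$. By (3), $[g,h]=1$, so $g$ and $h$ have a common nontrivial power. This is impossible, because $g$ is hyperbolic and $h$ is elliptic.

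**(6) Conditions (C1)–(C3) hold.**

Condition (C1) is part of (5). In particular, every cut has at least two vertices.

For (C2), suppose $L=\{a,b\}$ is a cut, so that $a\sim b$. There is no smaller cut, so in $K$ both $a$ and $b$ have neighbours in every component of $K-L$. An induced $a$–$b$ path in $K$ runs through one component, and closes up through another to an induced cycle. As $K$ has no induced cycle of length at least 5, the path has length 2. Therefore $a^\perp\cap b^\perp$ separates $a$ from $b$ in $K$. This cut splits $L$, contradicting (5).

For (C3), suppose a set $X$ contains an edge and a vertex $u$ that dominates all its other vertices. Every vertex with a neighbour in $X$ then lies in $N[u]$. So $X$ meets both $\{u\}$ and $N(u)$, and $u^\perp$ splits $X$. In a cut of the kind excluded by (C3), every subset containing an edge has such a dominating vertex. This contradicts (5).

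By (1), (2) and (6), Proposition 4 applies and gives a forbidden induced subgraph of $\Gamma$. This contradiction proves Proposition 7, and with it the Theorem. ∎
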